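# Finite Quantum Surface of Section Method: Two-Sided Bounds and the Sharp Number of Closed Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact surface of section quantization of a bound system involves infinitely many closed channels, and any calculation must discard almost all of them. I show that two Hermitian matrices built on the retained channels bound every energy level from below and above. The levels of the truncated quantum Poincaré mapping lie between these bounds.

For a smooth Hamiltonian with $f$ freedoms and arbitrary classical dynamics, I determine the exact exponent of the error. If the channels with thresholds up to $E+\lambda(\hbar\log(1/\hbar))^{2/3}$ are kept, the mean width of the enclosures just below $E$ is $\hbar^{5/3+4\lambda^{3/2}/(3F)+o(1)}$. Here $F$ is the largest normal force on trajectories tangent to the section. The levels are therefore resolved on average when $\lambda^{3/2}>(3f-5)F/4$, and are not resolved when the inequality is reversed. I also show that, at high accuracy, no other basis on the section lowers the order of the number of extra functions.

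## 1 Introduction

A surface of section (SOS) reduces the spectral problem of a bound system with $f$ freedoms to a problem on an $(f-1)$-dimensional surface. Bogomolny [2] carried out this reduction semiclassically. Exact versions were given for billiards by Doron and Smilansky [3], and for smooth Hamiltonians by Prosen [1] and by Rouvinez and Smilansky [4].

In [1] the levels are the energies at which the quantum Poincaré mapping $T_\downarrow T_\uparrow$ has a fixed point, or at which the sum of two reactance operators is singular. These operators, like the unitary ones of [5], act on $N_o$ open channels and infinitely many closed ones. In practice one keeps $N=N_o+N_c$ channels, and the exact theory says nothing about the resulting matrices. The advice in [1] is to increase $N_c$ until the results settle, which is reported to happen very early.

In this paper I prove a finite version of the SOS quantization condition, with guaranteed bounds, and find how large $N_c$ must be. If the thresholds of the retained channels extend to $E+\lambda(\hbar\log(1/\hbar))^{2/3}$, the truncated reactance condition gives the levels just below $E$ with

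$$\text{mean error}=\hbar^{\,5/3+4\lambda^{3/2}/(3F)+o(1)}. \tag{1}$$

Both the upper and the lower bound in (1) are proved. The section need not meet every trajectory, and no hyperbolicity or integrability is assumed.

The closest earlier results are the following.

- Schanz and Smilansky [6] examined the effect of closed channels numerically for the Sinai billiard. Truncation errors at fixed frequency were estimated by Bourquin [7] for interface modes and by Christiansen and Zworski [8] for scattering matrices.
- Nonnenmacher, Sjöstrand and Zworski [9] constructed exact finite Poincaré matrices for open systems. They require the trapped set to avoid the boundary of the section.
- For explicit Bessel series, an excess of order $k^{1/3}(\log k)^{2/3}$ terms is familiar from multipole methods; see Carayol and Collino [10].
- Christianson, Hassell and Toth [11] proved that the restriction of an eigenfunction to a hypersurface is $O(\hbar^\infty)$ at distance $\hbar^{2/3-\epsilon}$ beyond the classically allowed region. Barnett, Hassell and Tacy [12, Remark 5.3] indicated exponential decay on the scale $\hbar^{2/3}$, and conjectured that the decay may be as fast as that of the Airy function.

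The law (1) requires the Airy rate with its exact constant, a matching lower bound, and a way to pass from boundary values to levels.

In section 2, I derive the finite quantization conditions and prove (1). In section 3, I allow an arbitrary basis on the section. Section 4 discusses the scope of the results.

## 2 Truncated Surface of Section Quantization

### 2.1 Notation

The units are such that $2m=1$, and $f\ge2$. I treat two classes of systems.

(a) The configuration space is a compact Riemannian manifold without boundary, and $H=(-i\hbar\nabla-\mathcal A)^2+V$ with smooth $\mathcal A$ and $V$. The section $S$ is a smooth closed hypersurface that cuts the space in two.

(b) The space is $\mathbb R^f$, $H=-\hbar^2\Delta+V$ and $S=\{y=0\}$. For some $k>0$, the smooth potential $V$ and each of its derivatives are $O(1+|x|^k+|y|^k)$, and $V\ge c(|x|^k+|y|^k)-C$.

The two sides are labelled $\sigma=\uparrow,\downarrow=\pm1$. Use normal coordinates $(x,y)$ near $S$. After a gauge transformation and multiplication by a smooth positive function,

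$$H=-\hbar^2\partial_y^2+A(y) \tag{2}$$

there, with the measure $dx\,dy$. Adding a constant makes the potential at least $1$.

Let $q$ be the quadratic form of $H$. Near $S$ it equals $\int(\|\hbar\partial_yu\|^2+\langle A(y)u,u\rangle)\,dy$. Computed on each side separately, it is defined on the space $\mathcal D_0$ of finite-energy functions that may jump across $S$. Their boundary values are $\gamma_\sigma u$. The form domain $\mathcal D$ of $H$ is given by $\gamma_\uparrow u=\gamma_\downarrow u=:\gamma u$. The levels of $H$ are $E_1\le E_2\le\dots$.

Put
$$A=A(0),\qquad B(y)=A(y)-A,\qquad W=\partial_yA(0),$$
and let $a$ and $w$ be the classical symbols of $A$ and $W$. The *channels* are the eigenvectors of $A$, and their *thresholds* $a_n$ are its eigenvalues. The spectral projector of $A$ for an interval $I$ is $P_I$.

Fix an energy $E$ that is a regular value of both the classical Hamiltonian and $a$. Assume that $\mathcal G=\{a=E\}$ is nonempty and that
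$$F=\max_{\mathcal G}|w|>0 .$$
The set $\mathcal G$ describes the trajectories tangent to $S$, and $-w$ is the normal force, including the centrifugal one. The number of open channels is $N_o=\#\{a_n\le E\}$. The scales used below are
$$L=\log(1/\hbar),\qquad \ell=(\hbar L)^{2/3},\qquad b=\hbar^{5/6}.$$
Constants $C,c>0$ never depend on $\hbar$. I use three standard facts of semiclassical analysis [13].

**(S1)** For small $y$, $\|B(y)A^{-1}\|\le C|y|$ and $\|(B(y)-yW)A^{-1}\|\le Cy^2$. Hence $|\langle B(y)v,v\rangle|\le C|y|\langle Av,v\rangle$, and $\|P_IB(y)\|\le C|y|$ for bounded $I$.

**(S2)** For $\chi\in C_0^\infty(\mathbb R)$, the operator $B_\chi=\chi(A)y^{-1}B(y)\chi(A)$ is pseudodifferential, uniformly in $y$. Its norm is at most $\sup|\chi(a)^2w|+O(y)+o(1)$, and its $k$-fold commutator with $A$ is $O(\hbar^k)$. If $\chi=1$ near $I$, then $(1-\chi(A))B(y)P_I=O(\hbar^\infty)$. The same statements hold for $W$.

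For intervals $I,I'$ at distance at least $b$, an operator $Z=P_{I'}ZP_I$ obeys $\|Z\|\le b^{-1}\|[A,Z]\|$. Applying this repeatedly to $P_{I'}B_\chi P_I$ gives

$$P_{I'}B(y)P_I=O(\hbar^\infty),\qquad P_{I'}WP_I=O(\hbar^\infty) \tag{3}$$

whenever, in addition, one of the two intervals lies below $E+1$.

**(S3)** For intervals $I$ near $E$ and a compactly microlocalized operator $X$ with principal symbol $X_0$,

$$\operatorname{tr}(XP_I)=(2\pi\hbar)^{1-f}\Big(\int_{a\in I}X_0\,dx\,d\xi+O(\hbar)\Big). \tag{4}$$

The number of levels of $H$ in $[E-\ell,E]$ is of exact order $\hbar^{-f}\ell$. The form $q$ on $\mathcal D_0$ has $O(\hbar^{-f})$ eigenvalues below $E+1$.

### 2.2 Finite quantization conditions

Keep the $N$ channels with thresholds at most $\Lambda$. Let $P$ be the projector on them and $Q=1-P$. Define

$$\mathcal D^+=\{u\in\mathcal D:Q\gamma u=0\}\ \subset\ \mathcal D\ \subset\ \mathcal D^-=\{u\in\mathcal D_0:P\gamma_\uparrow u=P\gamma_\downarrow u\}. \tag{5}$$

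Let $E_j^\pm$ be the min-max values of $q$ on $\mathcal D^\pm$.

For a solution of $(H-z)u=0$ on side $\sigma$, put $D_\sigma(z)\gamma_\sigma u=-\sigma\hbar^2\partial_yu|_{y=0}$. For real $z$ this gives two Hermitian $N\times N$ matrices,
$$\mathbf R^+(z)=P(D_\uparrow+D_\downarrow)P,\qquad \mathbf R^-(z)=P(D_\uparrow^{-1}+D_\downarrow^{-1})P .$$
They are defined away from the Dirichlet and the Neumann levels of the two sides, respectively. Let $\mathcal N_{\rm Dir}(z)$ and $\mathcal N_{\rm Neu}(z)$ count those levels below $z$.

Let $K=(z-A)^{1/2}/\hbar$ with $\operatorname{Im}K\ge0$. The reactance operators of [1] are $-\hbar^{-2}K^{-1/2}D_\sigma K^{-1/2}$. Away from thresholds, $\det\mathbf R^+=0$ is therefore the truncated reactance condition of [1, §2.7].

The scattering operator $T_\sigma(z)$ is defined by attaching a flat waveguide to side $\sigma$. The wave $K^{-1/2}(e^{i\sigma Ky}+e^{-i\sigma Ky}T_\sigma)\psi$ in the waveguide must continue to a solution on that side. Put $\mathbf T_\sigma=PT_\sigma P$.

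**Theorem 1.** *For every $\hbar$ and $\Lambda$, one has $E_j^-\le E_j\le E_j^+$, and the following hold.*

*(i) Wherever $\mathbf R^\pm(z)$ is defined, $\dim\ker\mathbf R^\pm(z)=\#\{j:E_j^\pm=z\}$. Wherever it is invertible,*
$$\#\{E_j^+<z\}=\mathcal N_{\rm Dir}(z)+n_-(\mathbf R^+(z)),\qquad \#\{E_j^-<z\}=\mathcal N_{\rm Neu}(z)-n_-(\mathbf R^-(z)), \tag{6}$$
*where $n_-$ counts negative eigenvalues.*

*(ii) There are numbers $E_j^T\in[E_j^-,E_j^+]$, defined at least for all $j$ with $E_j^+<\Lambda$, such that*
$$\dim\ker(1-\mathbf T_\downarrow\mathbf T_\uparrow)(z)=\#\{j:E_j^T=z\}$$
*for every $z<\Lambda$ that is neither a threshold nor a bound state energy of one of the two scattering problems.*

The method is that of intermediate problems and Dirichlet–Neumann counting [14]. The counts (6) determine all the $E_j^\pm$, including any that coincide with poles of the matrices.

**Proof.** The inequalities follow from (5).

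(i) The space $\mathcal D^+$ is the direct sum of the functions vanishing on $S$ and the solutions at energy $z$ with boundary value in $\operatorname{ran}P$. This sum is orthogonal for $q-z$, and on the second summand $q-z$ is the form of $\mathbf R^+(z)$. This proves the statements for $E_j^+$.

Let $H_0$ be the operator of $q$ on $\mathcal D_0$ and $J=P(\gamma_\uparrow-\gamma_\downarrow)$. Then $J$ maps onto $\operatorname{ran}P$, $\mathcal D^-=\ker J$, and $\mathbf R^-=J(H_0-z)^{-1}J^*$. The $(q-z)$-orthogonal complement of $\mathcal D^-$ consists of the functions $(H_0-z)^{-1}J^*v$, on which $q-z$ equals $\langle\mathbf R^-v,v\rangle$. Such a function belongs to $\mathcal D^-$ exactly when $\mathbf R^-v=0$. This proves the statements for $E_j^-$.

(ii) For $z<\Lambda$, let $\mu_j(z)$ be the min-max values on $\mathcal D^-$ of
$$q(u)+\hbar\sum_\sigma\|(A-z)^{1/4}Q\gamma_\sigma u\|^2 .$$
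The added term is nonnegative and vanishes on $\mathcal D^+$, so $E_j^-\le\mu_j(z)\le E_j^+$. Also $\mu_j$ is continuous and nonincreasing. Hence $\mu_j(z)=z$ has at most one solution $E_j^T$, and it has one if $E_j^+<\Lambda$.

An eigenfunction of this form with eigenvalue $z$ solves $(H-z)u=0$ on both sides. It has $Pu$ and $P\partial_yu$ continuous across $S$, and it satisfies $Q(\sigma\hbar\partial_y-(A-z)^{1/2})u=0$ at $S$ on each side. The last condition says that its continuation into the waveguide decays in the discarded channels. So $u$ is a pair of scattering solutions with incoming amplitudes $\psi_\sigma\in\operatorname{ran}P$. The two continuity conditions read $\psi_\downarrow=\mathbf T_\uparrow\psi_\uparrow$ and $\psi_\uparrow=\mathbf T_\downarrow\psi_\downarrow$. The correspondence $u\leftrightarrow\psi_\uparrow$ is bijective. ∎

### 2.3 Decay in the closed channels

The two bounds are joined by a family of operators. Let $H_\beta$, $\beta\ge0$, be the operator of the form $q+\beta\pi$ on $\mathcal D^-$, where
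$$\pi(u)=\hbar\sum_\sigma\|A^{1/4}Q\gamma_\sigma u\|^2\le Cq(u).$$
The inequality is the usual trace estimate.

I use Agmon's method [15] with a weight that is a function of the operator $A$. Fix a small $\eta>0$, a number $M>0$ and an energy $e=E+O(\ell)$. With $F_1=F+\eta$, put

$$t=\frac{\min(a-e,M\ell)-F_1|y|}{\ell},\qquad
g(a,y)=\begin{cases}0,&t\le\eta,\\ t/\eta-1,&\eta\le t\le2\eta,\\ \exp\dfrac{2L(t-2\eta)^{3/2}}{3F_1},&t\ge2\eta.\end{cases} \tag{7}$$

The operator $g=g(A,y)$ vanishes for $|y|\ge M\ell/F_1$, and its norm is bounded by a power of $1/\hbar$. It preserves $\mathcal D_0$, $\mathcal D$ and $\mathcal D^-$.

**Lemma 1.** *For small $\hbar$ and all $u\in\mathcal D_0$,*
$$\|\hbar\partial_y(gu)\|^2+\tfrac12\eta\ell\|gu\|^2\le\operatorname{Re}\,(q-e)(u,g^2u)+C\ell\|u\|^2. \tag{8}$$
*If $\Pi$ is the spectral projector of $H$ or $H_\beta$ for $(-\infty,e]$, then $\|g\Pi\|\le C$, uniformly in $\beta$.*

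**Proof.** Expanding in channels gives
$$\operatorname{Re}(q-e)(u,g^2u)=\|\hbar\partial_y(gu)\|^2-\|\hbar(\partial_yg)u\|^2+\langle(A-e+B)gu,gu\rangle+\operatorname{Re}\langle[g,B]u,gu\rangle .$$
I estimate the last three terms. Only $|y|\le C\ell$ matters.

First, $\hbar^2L^2=\ell^3$ gives $(\hbar\partial_yg)^2\le\ell(t-2\eta)_+g^2+C\ell$.

Second, the vector $v=gu(y)$ has spectral support in $a>e$. Choose $\epsilon'>0$ so that $|w|\le F+\eta/4$ where $|a-E|\le2\epsilon'$. Split $v=v_1+v_2$ at the spectral value $E+\epsilon'$. By (S2), $|\langle Bv_1,v_1\rangle|\le(F+\eta/2)|y|\|v_1\|^2$. By (S1), the remaining terms are bounded by
$$C|y|\big(\|v_1\|\|v_2\|+\langle Av_2,v_2\rangle\big),$$
and $\langle Av_2,v_2\rangle\le C\langle(A-e)v,v\rangle$. Hence
$$\langle(A-e+B)v,v\rangle\ge\langle((1-C\ell)(A-e)-F_1|y|)v,v\rangle\ge\langle(\ell t-C\ell^2)v,v\rangle .$$

Third, divide the spectral axis into two half-lines and $O(\ell/b)$ intervals of length $b$, so that $g$ is constant on each half-line together with its neighbouring interval. Consider the corresponding blocks of $[g,B]$.

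- Blocks between nonadjacent intervals are $O(\hbar^\infty)$, by (3).
- The other blocks that involve a half-line vanish.
- The remaining blocks join equal or adjacent intervals of length $b$. Since $|\partial_ag|\le C(L/\ell)(1+g)$, the weight varies there by at most $C(bL/\ell)(1+g)$. Subtracting a constant from $g$ shows that each such block of $[g,B](1+g)^{-1}$ has norm at most $C|y|\,bL/\ell$.

The last group forms a block tridiagonal matrix, and $bL/\ell=\hbar^{1/6}L^{1/3}$. Therefore
$$\|[g,B]u\|\le\hbar^{1/7}\ell\,(\|gu\|+\|u\|).$$
On the support of $g$ one has $t-(t-2\eta)_+\ge\eta$. The three estimates now give (8).

Since $g$ commutes with $A$, $\pi(u,g^2u)=\pi(gu)$. For $u$ in the domain of $H_\beta$, (8) thus implies
$$\beta\pi(gu)+\tfrac12\eta\ell\|gu\|^2\le\operatorname{Re}\langle(H_\beta-e)u,g^2u\rangle+C\ell\|u\|^2. \tag{9}$$
Take for $u$ a unit eigenvector of $\Pi g^2\Pi$ with the largest eigenvalue $\kappa$. The first term on the right is $\kappa\langle(H_\beta-e)u,u\rangle\le0$, so $\kappa\le C$. The same argument applies to $H$. ∎

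The proof works for any $L$ with $1\le L\le C\log(1/\hbar)$. Take $M=1$, $e=E$ and $L=\mu^{3/2}$, and use $\|g\gamma_\sigma u\|^2\le2\|gu\|\|\partial_y(gu)\|$. For a normalized eigenfunction with energy at most $E$, either of $H$ or of the Neumann problem on one side, this gives

$$\|P_{(E+\mu\hbar^{2/3},\infty)}\gamma_\sigma u\|^2\le C_\epsilon\hbar^{-2/3}e^{-(4/(3F)-\epsilon)\mu^{3/2}}+O(\hbar^\infty),\qquad\mu\ge1. \tag{10}$$

Larger values of $\mu$ are covered by monotonicity. Up to the term $O(\hbar^\infty)$, this is decay at the Airy rate anticipated in [12].

### 2.4 Semiclassical limit: the upper bound

For the rest of section 2, fix $\lambda>0$ and set
$$\Lambda=E+\lambda\ell,\qquad s=\frac{4\lambda^{3/2}}{3F}.$$

**Theorem 2a.** *For every $\epsilon>0$ and all small $\hbar$,*
$$\max_{E_j^-\le E}(E_j^+-E_j^-)\le\hbar^{2/3+s-\epsilon},\qquad\sum_{E_j^-\le E}(E_j^+-E_j^-)\le\hbar^{7/3-f+s-\epsilon}. \tag{11}$$

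**Proof.** Assume $\epsilon<s$. Fix a large $m$ and take $e=E+\eta\ell$. Choose $\eta<\lambda$ small and $M$ large, so that
$$g(a,0)^2\ge\hbar^{\epsilon/2-s}\ \text{ for }a>\Lambda,\qquad g(a,0)^2\ge\hbar^{-m}\ \text{ for }a\ge e+M\ell .$$
The eigenvalues $E_j(\beta)$ of $H_\beta$ are nondecreasing and piecewise analytic, and $E_j(0)=E_j^-$. Almost everywhere $E_j'(\beta)=\pi(u_j)$, with orthonormal eigenfunctions $u_j$ [16, Ch. VII]. Let $E_j^-\le E$.

*Small $\beta$.* Since $\pi\le Cq$, we have $E_j(\hbar^m)\le E_j^-+C\hbar^m$.

*Intermediate $\beta$.* As long as $E_j(\beta)\le e$, (9) gives $\beta E_j'(\beta)\le C\ell\hbar^{s-\epsilon/2}$. Integrate over $\hbar^m\le\beta\le\hbar^{-2m}$. The increase is at most $CL\ell\hbar^{s-\epsilon/2}=o(\ell)$, so $E_j(\beta)$ stays below $e$ throughout.

*Large $\beta$.* Let $u$ lie in the span of the first $j$ eigenfunctions at $\beta=\hbar^{-2m}$. Then $\pi(u)\le C\hbar^{2m}\|u\|^2$. On side $\sigma$ put
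$$\tilde u=\chi(y)e^{-|y|A^{1/2}/\hbar}Q\gamma_\sigma u,$$
with a fixed cutoff $\chi$ equal to $1$ near $0$. Then $u-\tilde u\in\mathcal D^+$ and $\|\tilde u\|^2\le q(\tilde u)\le C\pi(u)$. The min-max principle gives $E_j^+\le E_j(\hbar^{-2m})+C\hbar^m$.

These three steps prove the first bound. For the second, it remains to estimate $\sum\beta\pi(u_j)$ over $E_j(\beta)\le e$.

For the levels below $e-M\ell$, use (9) with $e-M\ell$ in place of $e$. Every discarded channel then has weight $g^2\ge\hbar^{-m}$, so these levels contribute $O(\hbar^{m-f})$.

On the spectral subspace for $[e-M\ell,e]$ we have $\|H_\beta-e\|\le M\ell$ and $\|\Pi g^2\Pi\|\le C$. By (9), the map
$$X:u\mapsto(\beta\hbar)^{1/2}\big(A^{1/4}Qg\gamma_\sigma u\big)_\sigma$$
satisfies $\|X\|^2\le C\ell$ on this subspace. The contribution of these levels is the squared Hilbert–Schmidt norm of $g(A,0)^{-1}X$.

There are $O(\hbar^{1-f}\ell)$ channels between $\Lambda$ and $e+M\ell$, and on them $g^{-2}\le\hbar^{s-\epsilon/2}$. On the higher channels $g^{-2}\le\hbar^m$, while the domain of $X$ has dimension $O(\hbar^{-f})$. Thus
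$$\sum_{E_j(\beta)\le e}\beta E_j'(\beta)\le C\hbar^{1-f+s-\epsilon/2}\ell^2+C\hbar^{m-f}.$$
Integration against $d\beta/\beta$ costs a factor $3mL$. The two end ranges contribute $O(\hbar^{m-f})$. ∎

### 2.5 Semiclassical limit: the lower bound

**Theorem 2b.** *For every $\epsilon>0$ and all small $\hbar$,*
$$\sum_{E_j\le E}(E_j^+-E_j)\ge\hbar^{7/3-f+s+\epsilon}.$$

The proof needs two lemmas. The first converts boundary values into shifts of levels. For a finite-dimensional subspace $\mathcal X\subset L^2(S)$, let $E_j^{\mathcal X}$ be the min-max values of $q$ on $\{u\in\mathcal D:\gamma u\in\mathcal X\}$. Thus $E_j^+$ corresponds to $\mathcal X=\operatorname{ran}P$. Fix $M,\eta>0$. Put $P_*=P_{(-\infty,E+M\ell]}$, and let $\Pi'$ be the spectral projector of $H$ for $(-\infty,E-\eta\ell]$.

**Lemma 2.** *For all $u\in\mathcal D$,*
$$\|P_*\gamma u\|^2\le\frac{C}{\hbar\ell^{1/2}}\,\big\|(|H-E|+\ell)^{1/2}u\big\|^2. \tag{12}$$
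*If $P_1$ is an orthogonal projector with range in $\operatorname{ran}P_*\cap\mathcal X^\perp$, then*
$$\sum_{E_j\le E}(E_j^{\mathcal X}-E_j)\ge c\,\hbar\ell^{1/2}\,\|P_1\gamma\Pi'\|_{\rm HS}^2, \tag{13}$$
*with $c$ independent of $\mathcal X$ and $P_1$.*

**Proof.** Let $\nu\ge\ell$, and let $u$ have spectral support in $|H-E|\le\nu$. Put $Y=\hbar\nu^{-1/2}\le\ell$. The channel components of $P_*u$ satisfy
$$u_n''+k_n^2u_n=-\hbar^{-2}h_n,\qquad k_n^2=(E-a_n)/\hbar^2\ge-M/Y^2,$$
where $h=P_*(H-E-B(y))u$. By (S1), $h$ has norm at most $C\nu\|u\|$ on $|y|\le Y$.

From now on, $\chi$ is a smooth cutoff supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\psi_n=\chi(y/Y)\sin(k_n|y|)/(2k_n)$. Then $|\psi_n|\le CY$, and $\psi_n''+k_n^2\psi_n-\delta(y)$ is bounded by $C/Y$. Pairing with $u_n$ gives
$$|u_n(0)|\le CY^{-1/2}\big(\|h_n\|/\nu+\|u_n\|\big),$$
with norms taken on $|y|\le Y$. Hence $\|P_*\gamma u\|\le C\hbar^{-1/2}\nu^{1/4}\|u\|$. Split a general $u$ into dyadic shells $|H-E|+\ell\sim2^i\ell$. The Cauchy–Schwarz inequality then gives (12).

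Let $\Pi$ and $\Pi^{\mathcal X}$ be the orthogonal projectors on the exact and the constrained eigenfunctions with energies at most $E$. Put $Z=\Pi-\Pi^{\mathcal X}$. Splitting $H-E$ into its positive and negative parts gives the relative energy identity (compare [17])
$$\Delta:=\sum_j(E-E_j)_+-\sum_j(E-E_j^{\mathcal X})_+=\big\||H-E|^{1/2}Z\big\|_{\rm HS}^2. \tag{14}$$
The left side of (13) is at least $\Delta$.

Since $|H-E|\ge\eta\ell$ on $\operatorname{ran}\Pi'$, we have $\|Z\Pi'\|_{\rm HS}^2=\|\Pi'Z\|_{\rm HS}^2\le\Delta/(\eta\ell)$. Consequently
$$\big\|(|H-E|+\ell)^{1/2}Z\Pi'\big\|_{\rm HS}^2\le(1+1/\eta)\Delta .$$
Finally, $P_1\gamma\Pi^{\mathcal X}=0$ implies $P_1\gamma\Pi'=P_1\gamma Z\Pi'$. Now (12) gives (13). ∎

The second lemma constructs many approximate solutions with Airy tails. Reversing $y$ if necessary, assume that $w$ takes the value $F$ on $\mathcal G$. Fix $0<\delta<1/12$. For an interval
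$$I=[a_I,a_I+\hbar^\delta\ell)\subset[E,E+M\ell],$$
put $W_I=P_IWP_I$.

A *cell* $\alpha$ is a pair $(I,w_\alpha)$ with $w_\alpha\in\hbar^\delta\mathbb Z\cap[F/2,2F]$. Its space $\mathcal V_\alpha$ consists of those vectors in the spectral subspace of $W_I$ for $[w_\alpha,w_\alpha+\hbar^\delta)$ that have no component in channels within $b$ of the ends of $I$. By (3), $W=W_I+O(\hbar^\infty)$ on $\mathcal V_\alpha$.

Let $W_*=\chi_*(A)W\chi_*(A)$, where $\chi_*\in C_0^\infty$ equals $1$ near $E$. By (3) and (4), for each $k$,
$$\operatorname{tr}W_I^k=\operatorname{tr}(W_*^kP_I)+O(\hbar^{1-f}b).$$
So by (4) the eigenvalue distribution of $W_I$ converges, uniformly in $I$, to the distribution of $w$ under the normalized Liouville measure on $\mathcal G$. This limit has $F$ in its support.

The edge conditions remove $O(\hbar^{-\delta}\hbar^{1-f}b)$ dimensions in total. This is $o(\hbar^{1-f}|I|)$ because $2\delta<1/6$. Therefore, for each fixed neighbourhood $\mathcal O$ of $F$ and small $\hbar$,
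$$\sum_{w_\alpha\in\mathcal O}\dim\mathcal V_\alpha\ge c_{\mathcal O}\,\hbar^{1-f}|I|, \tag{15}$$
where the sum is over the cells with the given $I$.

Now put $e_0=E-2\eta\ell$, $Y=\hbar^{-\delta/2}\ell$ and $\rho^2=\hbar^{1/3}Y^{1/2}$. Define
$$\phi_\alpha(y)=\chi(y/Y)\,\mathrm{Ai}\Big(\frac{w_\alpha y+a_I-e_0}{(\hbar w_\alpha)^{2/3}}\Big).$$

**Lemma 3.** *Take any family of cells whose intervals are equal or disjoint. For $v=\sum v_\alpha$ with $v_\alpha\in\mathcal V_\alpha$, let $u=\sum\phi_\alpha(y)v_\alpha$ and $r=(H-e_0)u$. Then*
$$\|u\|\le C\rho\|v\|,\qquad\|r\|\le C\hbar^{\delta/4}\ell\rho\|v\|, \tag{16}$$
*and for $|y|\le Y/2$,*
$$\|r(y)\|\le\big(C\hbar^{\delta/2}\ell\max_\alpha|\phi_\alpha(y)|+O(\hbar^\infty)\big)\|v\|. \tag{17}$$

**Proof.** The $v_\alpha$ are orthogonal. The bound $|\mathrm{Ai}(\zeta)|\le C(1+|\zeta|)^{-1/4}$ gives $\|\phi_\alpha\|\le C\rho$.

Without the cutoff, $\phi_\alpha$ solves $-\hbar^2\phi''+(w_\alpha y+a_I-e_0)\phi=0$. The derivatives of the cutoff produce terms supported in $Y/2\le|y|\le Y$. Using also $|\mathrm{Ai}'(\zeta)|\le C(1+|\zeta|)^{1/4}$, their total norm is at most
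$$C\hbar Y^{-1/2}\rho\|v\|\le C\hbar^{\delta/4}\ell\rho\|v\|.$$
Up to $O(\hbar^\infty)$, the rest of $r(y)$ is
$$\sum\phi_\alpha(A-a_I)v_\alpha+y\sum\phi_\alpha(W_I-w_\alpha)v_\alpha+(B(y)-yW)u(y).$$
The first sum is orthogonal over the intervals, and the second is orthogonal over the cells. The three terms are therefore bounded by $\hbar^\delta\ell$, $Y\hbar^\delta$ and $CY^2$ times $\|u(y)\|$. Each factor is $O(\hbar^{\delta/2}\ell)$. ∎

For $d=(1-\Pi')u$, the spectral theorem gives
$$\|d\|\le\frac{\|r\|}{\eta\ell},\qquad\big\|(|H-E|+\ell)^{1/2}d\big\|^2\le\frac{C\|r\|^2}{\ell}. \tag{18}$$
Note also that $\rho^2\ell^{1/2}/\hbar=\hbar^{-\delta/4}L^{2/3}$.

**Proof of Theorem 2b.** Use one interval $I$, with $a_I=\Lambda+\eta\ell$, and the cells with $|w_\alpha-F|\le\eta$. Take the weight (7) with $e=E-\eta\ell$ and $M=\lambda+2\eta$, so that $e+M\ell=a_I$. Then $g(a,y)\le\bar g(y):=g(a_I,y)$, with equality for $a\ge a_I$.

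Since $w_\alpha\le F_1$, we have $w_\alpha y+a_I-e_0\ge a_I-e-F_1|y|$. The bound $|\mathrm{Ai}(\zeta)|\le C\exp(-\frac23\zeta_+^{3/2})$ then shows that $\bar g|\phi_\alpha|\le C$. The weight is supported in $|y|\le C\ell$, and $\ell^{1/2}\le\rho$. So (17) gives
$$\|gr\|\le C\hbar^{\delta/4}\ell\rho\|v\|.$$
We have $(H-e_0)d=r-\Pi'r$, and $\|g\Pi'\|\le C$ by Lemma 1. Hence $g(H-e_0)d$ obeys the same bound.

Apply (8) to $d$, using $e>e_0$ and (18). This yields
$$\|\hbar\partial_y(gd)\|^2+\ell\|gd\|^2\le C\hbar^{\delta/2}\ell\rho^2\|v\|^2 .$$
It follows that
$$\bar g(0)^2\|P_I\gamma d\|^2\le2\|gd\|\,\|\partial_y(gd)\|\le C\hbar^{\delta/4}L^{2/3}\|v\|^2 .$$

By (7) and the asymptotics of the Airy function,
$$\bar g(0)=\hbar^{-s/2+O(\eta)},\qquad\theta:=\min_\alpha\phi_\alpha(0)=\hbar^{s/2+O(\eta)} .$$
Choose $\eta$ much smaller than $\delta$. Then $\|P_I\gamma d\|\le\theta\|v\|/2$, whereas $\|P_I\gamma u\|\ge\theta\|v\|$. Therefore
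$$\|P_I\gamma\Pi'u\|\ge\tfrac12\theta\|v\|\ge c\,\theta\rho^{-1}\|u\| .$$
By (15), $P_I\gamma\Pi'$ has at least $c\hbar^{1-f+\delta}\ell$ singular values of size at least $c\theta/\rho$. Apply (13) with $P_1=P_I$. The total error is at least
$$c\,\hbar\ell^{1/2}\cdot\hbar^{1-f+\delta}\ell\cdot\theta^2\rho^{-2}=\hbar^{7/3-f+s+O(\delta)}.$$
Since $\delta$ is arbitrary, the theorem follows. ∎

### 2.6 Practical consequences

**Corollary.** *Averaged over the levels $E_j\in[E-\ell,E]$, both $E_j^+-E_j$ and $E_j^+-E_j^-$ equal $\hbar^{5/3+s+o(1)}$. Measured in units of the mean level spacing, these averages tend to zero if $\lambda>\lambda_c$ and to infinity if $\lambda<\lambda_c$, where*
$$\lambda_c=\Big(\frac{(3f-5)F}{4}\Big)^{2/3}.$$

**Proof.** Lemma 1 allows any $e=E+O(\ell)$. Hence Theorem 2a also holds with $E$ replaced by $E-\ell$ and $\lambda$ by $\lambda+1$. The levels below $E-\ell$ thus make a negligible contribution to the sum in Theorem 2b. Divide the sums by the number of levels in the window, which is of order $\hbar^{-f}\ell$. The mean spacing is of order $\hbar^f$, and $5/3+s=f$ exactly when $\lambda=\lambda_c$. ∎

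By (4), the critical number of closed channels is
$$N_c\simeq(2\pi\hbar)^{1-f}\,\Omega\,\lambda_c\ell,\qquad\Omega=\frac{d}{dE}\operatorname{vol}\{a\le E\}.$$
For $f=2$, $\Omega$ is the total period of the orbits of $a$ at energy $E$, and
$$N_c\simeq\frac{\Omega}{2\pi}\Big(\frac F4\Big)^{2/3}\hbar^{-1/3}\big(\log(1/\hbar)\big)^{2/3}.$$
This is of order $N_o^{1/3}(\log N_o)^{2/3}$.

The errors increase when $\Lambda$ is lowered. With no closed channels, or with any fixed number of them, the mean error of the reactance condition is therefore at least $\hbar^{5/3+o(1)}$. This exceeds the mean spacing for every $f\ge2$.

In the other direction, if $\lambda^{3/2}>(3f-2)F/4$, then (11) encloses *every* level below $E$ in an interval of length $o(\hbar^f)$. By Theorem 1, the upper bounds (11) also apply to the levels $E_j^T$ of the truncated Poincaré mapping. By (14), they control the error of the spectral projector in the weighted Hilbert–Schmidt norm as well.

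## 3 General bases on the section

The channels are only one possible basis for the reactance condition. The next result allows any subspace $\mathcal X$, even one chosen with knowledge of the exact eigenfunctions.

**Theorem 3.** *For every $0<\delta<1/12$ there is $c_0>0$ such that, for small $\hbar$, every subspace $\mathcal X\subset L^2(S)$ with $\dim\mathcal X\le N_o+c_0\hbar^{1-f}\ell$ satisfies*
$$\sum_{E_j\le E}(E_j^{\mathcal X}-E_j)\ge\hbar^{7/3-f+\delta}.$$

There are $O(\hbar^{-f})$ levels below $E$. So for any fixed $k>7/3$, a basis that gives all of them to accuracy $\hbar^k$ needs at least a constant times $\hbar^{1-f}\ell$ functions beyond $N_o$. Theorem 2a shows that the channels attain this order.

**Proof.** Fill $[E,E+M\ell]$ with consecutive intervals $I$ and take all their cells. Choose $M$ so small that $\phi_\alpha(0)\ge\hbar^{\delta/16}$ for all cells whenever $\eta<M$. Put
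$$\mathcal Z_0=\operatorname{ran}P_{(-\infty,E-2\eta\ell]},\qquad\mathcal Z=\mathcal Z_0\oplus\bigoplus_\alpha\mathcal V_\alpha .$$
By (4) and (15), $\dim\mathcal Z\ge N_o+(cM-C\eta)\hbar^{1-f}\ell$, with $c$ and $C$ independent of $\eta$. For small $\eta$ this is at least $N_o+2c_0\hbar^{1-f}\ell$, which defines $c_0>0$.

For $v=v_0+\sum v_\alpha\in\mathcal Z$, set
$$Uv=\chi(y/\hbar^{2/3})v_0+\sum_\alpha\frac{\phi_\alpha(y)}{\phi_\alpha(0)}v_\alpha .$$
Then $\gamma Uv=v$, and $\|U\|^2\le C\rho^2\hbar^{-\delta/8}\le\hbar^{2/3-\delta/2}$. I claim that
$$\|P_*\gamma(1-\Pi')U\|=o(1). \tag{19}$$

On the cells, (12), (16) and (18) bound the square of this norm by $C\hbar^{\delta/8}L^{2/3}$.

On $\mathcal Z_0$, the operator $R=HU-UA$ has norm $O(\hbar)$, by (2) and (S1). With $e=E-\eta\ell$,
$$(1-\Pi')U=\int_0^\infty e^{-\tau(H-e)}(1-\Pi')\,R\,e^{-\tau(e-A)}\,d\tau\qquad\text{on }\mathcal Z_0 .$$
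Here $e-A\ge\eta\ell$, and
$$\big\|(|H-E|+\ell)^{1/2}e^{-\tau(H-e)}(1-\Pi')\big\|\le C(\ell^{1/2}+\tau^{-1/2}).$$
Hence $\|(|H-E|+\ell)^{1/2}(1-\Pi')U\|\le C\hbar\ell^{-1/2}$ on $\mathcal Z_0$. By (12), the square of the norm in (19) is at most $C\hbar\ell^{-3/2}=C/L$ there. This proves the claim.

By (19), every unit vector $v\in\mathcal Z$ has $|\langle\gamma\Pi'Uv,v\rangle|\ge1/2$. Therefore $\|(\gamma\Pi')^*v\|\ge1/(2\|U\|)$. Let $P_1$ project on $\mathcal Z\cap\mathcal X^\perp$, whose dimension is at least $c_0\hbar^{1-f}\ell$. By (13), the total error is at least
$$c\,\hbar\ell^{1/2}\cdot\hbar^{1-f}\ell\cdot\hbar^{-2/3+\delta/2}\ge\hbar^{7/3-f+\delta}.\qquad∎$$

## 4 Discussion and conclusions

The exact but infinite SOS quantization condition of [1] has been replaced by finite conditions that count and enclose every level. Their accuracy is governed by one classical quantity, the largest normal force on tangent trajectories. The expectation $N\approx N_o$ is confirmed, since $N_c/N_o=O(\ell)$ suffices for accuracy of any fixed power of $\hbar$. For $F>0$, however, the reactance condition needs an unbounded number of closed channels to resolve the levels on average, and the Corollary gives that number with its leading constant. If $F=0$, the proof of Theorem 2a gives errors $O(\hbar^\infty)$ for every $\lambda>0$.

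The results have three limitations.

1. The estimates require smooth coefficients. They do not cover hard walls crossing the section, or the discontinuous semi-separable systems of [1].
2. The lower bound is proved for the reactance condition and hence for the width of the enclosure. After truncation, the Poincaré mapping defines a different variational problem, for which only the upper bound is proved.
3. The constant $\lambda_c$ is sharp for the mean error in the channel basis. I have not determined the best constant for resolving every single level, or the best constant over all bases.
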